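\documentclass[a4paper,11pt]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,xspace,tikz}

\newcommand{\mspr}{{\sc Min-SPR}\xspace}
\newtheorem{fact}{Fact}

\begin{document}
\title{Sweeping a grid with shortest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Kami\'nski, Medvedev and Milani\v c proved that it is NP-hard to decide whether
one shortest path can be reconfigured into another in at most $k$ moves, even
when $k$ is polynomial in the size of the graph. We give a short proof by a
direct reduction from SAT. The two paths form the boundary of a grid whose rows
are variables and whose columns are clauses, and soundness follows by counting
visited vertices. The same reduction gives hardness for bipartite graphs of
bounded degree in which the two paths are known to be reconfigurable in fewer
moves than there are vertices.
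\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that traffic between two nodes $s$ and $t$ of a network has to be moved
from one shortest route to another. Only one node of the route can be exchanged
at a time, and the traffic must never take a detour. How many exchanges are
needed? This is an example of a \emph{reconfiguration} problem~\cite{Ito11}, in
which one feasible solution is to be turned into another by small changes that
preserve feasibility.

Reconfiguration of shortest paths was introduced by Kami\'nski, Medvedev and
Milani\v c~\cite{KMM10,KMM11}. They found instances that require exponentially
many exchanges. They also proved the theorem that concerns us
here~\cite[Theorem~2]{KMM10}: deciding whether $k$ exchanges suffice is NP-hard,
even for polynomially bounded $k$. Their reduction from SAT has two gadgets for
each variable, and the moving path records which clauses have been satisfied so
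far. Its soundness rests on a potential function and on an analysis of
individual moves according to their parity and the types of edges involved.

Other hardness proofs have appeared since. Bonsma~\cite{Bonsma13} showed that it
is PSPACE-complete to decide whether two shortest paths are reconfigurable at
all, and Wrochna~\cite{Wrochna18} obtained this for graphs of bounded bandwidth
by way of string rewriting. These two results concern sequences of unrestricted
length. Bousquet, Gajjar, Lahiri and Mouawad~\cite{BGLM24} proved that the
length-bounded problem is W[1]-hard, by a reduction from multicolored clique
that combines selection, verification and boundary gadgets, padded with buffers.

In this paper, we prove the NP-hardness theorem without a potential function and
without distinguishing between kinds of moves (Section~\ref{sec:hard}). A path
that sweeps across a grid must pass over every edge of the grid. We allow just
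enough moves to visit one vertex at each grid position, so the visited vertices
form a copy of the grid, and such a copy spells out a satisfying assignment. The
proof assumes only the NP-hardness of SAT. Starting from 3-SAT, we also obtain
instances in which a short sequence is guaranteed to exist
(Section~\ref{sec:short}).

Several ingredients are borrowed. The use of a tight budget of moves to force
consistent choices comes from~\cite{KMM10}. Filling a grid with pairs that agree
in one coordinate along rows and in the other along columns is the idea behind
Marx's {\sc Grid Tiling} problem~\cite{Marx07} (see also~\cite{Cygan15}), and
pairs of non-complementary literals appear in Karp's reduction from SAT to
{\sc Clique}~\cite{Karp72}. Asplund et al.~\cite{Asplund18} studied the
reconfiguration of shortest paths in ordinary grids, where a move flips a corner
of the path. Our contribution is the observation that a tight reconfiguration
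sequence amounts to a tiling of the grid. We are not aware of an earlier proof
along these lines.

\section{Shortest path reconfiguration}

All graphs are simple, undirected and unweighted. A \emph{move} replaces one
vertex of a shortest $(s,t)$-path so that the result is again a shortest
$(s,t)$-path. A \emph{reconfiguration sequence} is a sequence of such paths, each
obtained from the previous one by a move. Its \emph{length} is the number of
moves, and it \emph{visits} the vertices that lie on at least one of its paths.
An instance of \mspr consists of a graph $G$, vertices $s$ and $t$, shortest
$(s,t)$-paths $p_b$ and $p_e$, and an integer $k$. The question is whether some
reconfiguration sequence from $p_b$ to $p_e$ has length at most $k$.

\subsection{NP-hardness of \mspr}\label{sec:hard}

Let $\phi$ be a CNF formula over $x_1,\ldots,x_n$, whose clauses
$C_1,\ldots,C_m$ we regard as nonempty sets of literals. Let $\Gamma$ be the grid
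graph with rows $0,\ldots,n+1$, numbered downwards, and columns $0,\ldots,m+1$,
numbered from left to right. We call its vertices \emph{cells}. The cell $(i,j)$
in row $i$ and column $j$ is \emph{inner} if $1\le i\le n$ and $1\le j\le m$, and
is a \emph{border} cell otherwise. The graph $G_\phi$ is defined by two rules.

\begin{description}
\item[Vertices.] Each border cell holds a single vertex. The inner cell $(i,j)$
holds one vertex for each pair of literals
\[
(a,b)\qquad\text{with}\qquad a\in\{x_i,\neg x_i\},\quad b\in C_j,\quad b\ne\neg a .
\]
We call $a$ the \emph{row label} and $b$ the \emph{column label} of this vertex.

\item[Edges.] Vertices in adjacent cells are joined, with one restriction: if
both cells are inner, the vertices must have the same row label when the cells
share a row, and the same column label when the cells share a column. There are
no other edges.
\end{description}

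Let $s$ and $t$ be the vertices in the cells $(0,0)$ and $(n+1,m+1)$. The path
$p_b$ follows the top row and then the last column, and $p_e$ follows the first
column and then the bottom row (see Figure~\ref{fig:grid}). Finally, let
\[
k=(n+1)(m+1).
\]

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[line width=7pt,gray!35,line cap=round,line join=round]
  (4,0)--(3,0)--(3,-1)--(2,-1)--(2,-2)--(1,-2)--(1,-3)--(0,-3);
\foreach \x in {1,2,3} \draw[gray] (\x,0)--(\x,-3);
\foreach \y in {-1,-2} \draw[gray] (0,\y)--(4,\y);
\draw[very thick] (0,0)--(4,0)--(4,-3);
\draw[very thick,dashed] (0,0)--(0,-3)--(4,-3);
\foreach \x in {0,1,2,3,4} \foreach \y in {0,-1,-2,-3}
  \fill (\x,\y) circle (2pt);
\foreach \x in {1,2,3} \foreach \y in {-1,-2}
  \filldraw[fill=white] (\x,\y) circle (5pt);
\foreach \x in {1,2,3} \node at (\x,0.45) {$C_{\x}$};
\foreach \y in {1,2} \node at (-0.5,-\y) {$x_{\y}$};
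\node at (-0.3,0.3) {$s$};
\node at (4.3,-3.3) {$t$};
\node at (4.45,-1.5) {$p_b$};
\node at (2,-3.45) {$p_e$};
\end{tikzpicture}
\caption{\label{fig:grid}The grid $\Gamma$ for two variables and three clauses.
Each inner cell (white) holds several vertices of $G_\phi$. The path $p_b$ is
solid, $p_e$ is dashed, and the staircase $Z_3$ is shaded.}
\end{figure}

Informally, row $i$ chooses a value for $x_i$, column $j$ chooses a literal that
is meant to satisfy $C_j$, and the cell where they cross checks that the two
choices do not conflict. The budget pays for one move per unit square of the
grid, which leaves nothing for revising a choice.

We say that an edge of $G_\phi$ \emph{lies over} the edge of $\Gamma$ that joins
the cells of its endpoints. \emph{Diagonal} $r$ consists of the cells with
$i+j=r$. Every edge joins consecutive diagonals, and $p_b$ advances by one
diagonal at each step, which gives the first part of the following fact. The
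second part describes the rectangular grid, as in Figure~\ref{fig:grid}.

\begin{fact}\label{fct:grid}
\begin{enumerate}
\item An $(s,t)$-path $v_0,v_1,\ldots$ in $G_\phi$ is shortest if and only if each
$v_r$ is on diagonal $r$. Such a path has $n+m+3$ vertices. In particular, $p_b$
and $p_e$ are shortest.
\item For $0\le r\le n+m+1$, the edges of $\Gamma$ between diagonals $r$ and $r+1$
form a path $Z_r$, a staircase whose steps go alternately left and down. An edge
of $p_b$ lies over its first edge, and an edge of $p_e$ lies over its last edge.
\end{enumerate}
\end{fact}

We begin with soundness. The first lemma holds for sequences of any length.

\begin{lemma}\label{lem:sweep}
For any two adjacent cells, every reconfiguration sequence from $p_b$ to $p_e$
visits two adjacent vertices, one in each of these cells.
\end{lemma}
\begin{proof}
The edge between the two cells belongs to some staircase $Z_r$. Each path of the
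sequence has exactly one edge lying over an edge of $Z_r$; mark that edge of
$Z_r$. A move replaces only one vertex, so the edges marked for consecutive paths
have a cell in common. Hence the marked edges form a connected subgraph of the
path $Z_r$. They include its first and last edges, and therefore all of its
edges.
\qed
\end{proof}

\begin{lemma}\label{lem:sound}
If $p_b$ can be reconfigured into $p_e$ in at most $k$ moves, then $\phi$ is
satisfiable.
\end{lemma}
\begin{proof}
The sequence starts with $n+m+3$ vertices and each move brings in at most one new
vertex. So the number of visited vertices is at most
\[
(n+m+3)+(n+1)(m+1)=(n+2)(m+2),
\]
which is the number of cells. By Lemma~\ref{lem:sweep}, every cell holds a
visited vertex, and so it holds exactly one. By the same lemma, the visited
vertices of adjacent cells are adjacent. Consequently, the visited vertices in
the inner cells of row $i$ have a common row label $a_i$, and those in the inner
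cells of column $j$ have a common column label $b_j\in C_j$.

Take the assignment that makes $a_1,\ldots,a_n$ true. Given a clause $C_j$, let
$x_i$ be the variable of $b_j$. The cell $(i,j)$ holds the vertex $(a_i,b_j)$, so
$b_j\ne\neg a_i$. Thus $b_j=a_i$, and $C_j$ is satisfied.
\qed
\end{proof}

For completeness, we sweep the grid one row at a time.

\begin{lemma}\label{lem:complete}
A satisfying assignment of $\phi$ yields a reconfiguration sequence of length $k$
from $p_b$ to $p_e$.
\end{lemma}
\begin{proof}
Let $a_i$ be the true literal of $x_i$, and let $b_j$ be a true literal of $C_j$.
Two true literals are not complementary, so each inner cell $(i,j)$ holds the
vertex $g(i,j)=(a_i,b_j)$. For a border cell, let $g(i,j)$ be its only vertex.
The vertices chosen in adjacent cells are then adjacent.

Let $q_i$ be the path on the chosen vertices that goes down column $0$ as far as
row $i$, along row $i$, and down column $m+1$. Then $q_0=p_b$ and $q_{n+1}=p_e$.
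To get from $q_{i-1}$ to $q_i$, replace $g(i-1,j+1)$ by $g(i,j)$ for
$j=m,m-1,\ldots,0$. Each replacement is a move, since at that moment the
neighbors of $g(i-1,j+1)$ on the path are $g(i-1,j)$ and $g(i,j+1)$, and both are
adjacent to $g(i,j)$. In total we make $(n+1)(m+1)$ moves.
\qed
\end{proof}

The instance can be built in polynomial time. Every cell holds at least one
vertex, so $|V(G_\phi)|\ge(n+2)(m+2)>k$. Lemmas~\ref{lem:sound}
and~\ref{lem:complete} therefore prove the theorem of Kami\'nski, Medvedev and
Milani\v c.

\begin{theorem}\label{thm:hard}
\mspr is NP-hard, even on instances with $k<|V(G)|$.
\end{theorem}

\subsection{Instances with linear reconfiguration distance}\label{sec:short}

The problem remains hard when we know in advance that a short sequence exists. To
see this, we apply the same construction to formulas in which each clause has
exactly three literals, on three distinct variables. Satisfiability of such
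formulas is NP-complete: this is 3-SAT~\cite{GJ79} with tautological clauses
deleted.

\begin{lemma}\label{lem:always}
For every such formula $\phi$, satisfiable or not, $p_b$ can be reconfigured into
$p_e$ in $k+m$ moves.
\end{lemma}
\begin{proof}
Let the variables of $C_j$ have indices $\alpha_j<\beta_j<\gamma_j$. Let $b_j$ be
the literal of $C_j$ on $x_{\gamma_j}$, and let $b'_j$ be the one on
$x_{\alpha_j}$. The inner cell $(i,j)$ holds $(x_i,b_j)$ whenever $i\le\beta_j$,
and it holds $(x_i,b'_j)$ whenever $i\ge\beta_j$.

Sweep the grid as in Lemma~\ref{lem:complete}, with row labels $x_i$ and,
initially, column labels $b_j$. When the path runs along the whole of row
$\beta_j$, spend one extra move to replace $(x_{\beta_j},b_j)$ by
$(x_{\beta_j},b'_j)$ in column $j$, and use $b'_j$ in that column from then on.
This move is allowed because both neighbors on the path are in the same row, and
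adjacency within a row does not depend on column labels. No column label changes
while the path passes from one row to the next, so the other moves are valid as
before. There is one extra move for each clause.
\qed
\end{proof}

For these formulas, a cell holds at most six vertices. A vertex in an inner cell
has at most three neighbors in each horizontally adjacent cell and at most two in
each vertically adjacent cell, and a vertex in a border cell has at most $2+6$
neighbors. The parity of $i+j$ gives a bipartition of $G_\phi$. Since
$k+m<(n+2)(m+2)$, we obtain the following.

\begin{corollary}
\mspr is NP-hard on bipartite graphs $G$ of maximum degree at most $10$, even if
$k<|V(G)|$ and the input includes a reconfiguration sequence from $p_b$ to $p_e$
of length less than $|V(G)|$.
\end{corollary}

\section{Concluding remarks}

The formula plays a small part in the argument. Whatever pairs are placed in the
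inner cells, the proofs of Lemmas~\ref{lem:sweep}--\ref{lem:complete} show that
$(n+1)(m+1)$ moves suffice if and only if there are labels $a_1,\ldots,a_n$ and
$b_1,\ldots,b_m$ such that each inner cell $(i,j)$ holds $(a_i,b_j)$.

For example, given a graph $H$ and an integer $c$, take $n=m=c$. Place the pairs
$(u,u)$ with $u\in V(H)$ in the inner cells with $i=j$, and the ordered pairs
$(u,v)$ with $uv\in E(H)$ in the other inner cells. The shortest $(s,t)$-paths
have $2c+2$ edges, and $(c+1)^2$ moves suffice exactly when $H$ has a clique of
size $c$. As {\sc Clique} is W[1]-hard parameterized by $c$ (see~\cite{Cygan15}),
this also recovers the result of~\cite{BGLM24} that \mspr is W[1]-hard
parameterized by the length of the paths plus the number of moves. Our counting
argument needs the bound on the number of moves, so it does not replace the
hardness proofs for unrestricted reconfigurability
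in~\cite{Bonsma13,BGLM24,Wrochna18}.

\end{document}
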